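\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\CS}{\mathrm{CS}}

\title[Cutting sequences on orbit closures]{Cutting sequences on orbit closures of translation surfaces:\\ an $\mathcal S$-adic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

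\begin{abstract}
Davis, Pasquinelli and Ulcigrai described the closure of the set of cutting sequences on a Bouw--M\"oller surface by finitely many substitutions. We prove that such a description exists for every $GL^+(2,\R)$-orbit closure of translation surfaces, of any dimension. The substitutions are governed by a multidimensional Farey map with a finite Markov partition, an analogue of the Rauzy diagram of a stratum. We also prove the converse: a linear family of translation surfaces has a finite diagram of this kind only if it is an open piece of an orbit closure. The proof renormalizes by flips of veering triangulations and does not use a Veech group.
\end{abstract}

\maketitle

\section{Introduction}

Davis, Pasquinelli and Ulcigrai \cite{DPU} characterized the closure of the set of cutting sequences on a Bouw--M\"oller surface by a finite system of substitutions, and proposed to extend this to other Veech surfaces. The $GL^+(2,\R)$-orbit of a Veech surface is closed, and the cutting sequences of the surface in all directions are those of the \emph{vertical} trajectories on the surfaces of this orbit. The question therefore makes sense for any orbit closure $\M$, and we answer it in that generality.

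A \emph{cell} of $\M$ is an open set formed by the marked surfaces of $\M$ that share a veering triangulation (Definition~\ref{def:state}). Cells cover almost all of $\M$, and finitely many of them suffice over any compact set.

\begin{theorem}\label{thm:main}
Let $\M$ be any orbit closure and let $\U$ be a finite union of cells of $\M$. Fix a decomposition of the underlying surface into polygons, with sides labeled by an alphabet $\A$. Then there are a finite directed graph with set of arrows $\A'$, substitutions $\sigma_1,\dots,\sigma_p$ on $\A'$ preserving the set $\Ad$ of its bi-infinite paths, and maps $\tau_1,\dots,\tau_q$ from $\A'$ to finite words in $\A$, with the following property.

A sequence $w\in\A^\Z$ lies in the closure of the set of cutting sequences of vertical trajectories on the surfaces of $\U$ if and only if, for some $1\le s_0\le q$ and some $1\le s_1,s_2,\ldots\le p$,
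\[
w\in\bigcap_{k\ge1}\tau_{s_0}\sigma_{s_1}\cdots\sigma_{s_k}(\Ad).
\]
\end{theorem}

The theorem applies around every translation surface.

\begin{corollary}\label{cor:main}
Let $X$ be any translation surface glued from polygons, and let $\M$ be its orbit closure, with the vertices marked. One can choose $\U$ to contain almost every surface of $\M$ near the circle of rotations of $X$. The set characterized in Theorem~\ref{thm:main} then contains the cutting sequences on $X$ in all directions. If $X$ is a Veech surface, it is exactly their closure.
\end{corollary}

\subsection{Closed orbits}
On the square torus, cutting sequences in irrational directions are Sturmian. They are produced by two substitutions, in an order dictated by the Farey map; see \cite{Se}. Smillie and Ulcigrai \cite{SU} found the corresponding description for regular polygons, and \cite{DPU} treats the Bouw--M\"oller surfaces. Johnson \cite{Jo} described cutting sequences on square-tiled surfaces as lifts of Sturmian sequences. All these orbit closures have complex dimension two, the smallest possible.

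\subsection{Strata}
At the other extreme, when $\M$ is a component of a stratum, Rauzy induction \cite{Ra} provides a finite diagram of substitutions. See \cite{FZ} for the languages of interval exchanges, and \cite{Ha1,BDGGS} for codings of strata by train tracks and veering triangulations. These codings can be restricted to a smaller orbit closure, but they do not say which paths belong to it. For general $\M$, Hamenst\"adt \cite{Ha2} codes a subset of full measure by a Markov shift with countably many symbols. We know of no earlier finite description for general $\M$.

\subsection{Our results on orbit closures}
Theorem~\ref{thm:main} covers both extremes and everything between them, for instance the eigenform loci in genus two, loci of branched covers, and the gothic locus of \cite{MMW}. It comes from a renormalization algorithm.

A \emph{state} is a veering triangulation together with a linear space $V$ of allowed periods. It determines a polyhedral cone of widths, and flipping an edge cuts this cone in at most two parts. A \emph{finite Rauzy diagram} is a finite collection of states, each of which can be subdivided by flips into copies of states of the collection (Definition~\ref{def:diagram}).

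\begin{theorem}\label{thm:diagram}
For every orbit closure $\M$ there is a finite Rauzy diagram such that every state of type $\M$ can be subdivided into states of the diagram.

Conversely, if a state can be subdivided into states of some finite Rauzy diagram, then it is of type $\M$ for some orbit closure $\M$.
\end{theorem}

So orbit closures are exactly the linear families for which such an algorithm exists. The difficulty is that flips change the equations of $V$. Flipping repeatedly in only one of two parallel cylinders, for example, can produce infinitely many different equations. One must synchronize the flips in different parts of the surface, knowing only a bounded amount about the widths.

Our construction uses compactness, so unlike \cite{DPU} it gives neither explicit substitutions nor their number. The converse in Theorem~\ref{thm:diagram} concerns diagrams made of flips, not arbitrary systems of substitutions.

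\subsection{Structure and outline of the paper}
In \S\ref{sec:background} we collect the results that we quote. States, transition diagrams and flips are introduced in \S\ref{sec:flips}. This is the language of veering triangulations \cite{Ag,Gu}; their relation to Delaunay triangulations in strata is studied in \cite{Fr,Zy}, and veering triangulations with linear constraints are used in the software \emph{Veerer} of Delecroix and collaborators. In \S\ref{sec:delaunay} we show that $\M$ has finitely many Delaunay states. The idea of using algebraicity to control $\M$ near infinity appears in \cite{CW,Do}. The main step is \S\ref{sec:sync}, where we show that flips can always be ordered so as to return to a fixed finite set of states. Theorem~\ref{thm:diagram} is proved in \S\ref{sec:farey}, and Theorem~\ref{thm:main} in \S\ref{sec:char}.

\section{Background}\label{sec:background}

\subsection{Orbit closures}
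Fix a closed oriented surface $S$ and a finite nonempty set $\Sigma\subset S$ of \emph{singular points}. A \emph{marked surface} is a translation structure on $S$ with cone points in $\Sigma$, up to isotopy relative to $\Sigma$. Its horizontal and vertical periods $x,y\in H^1(S,\Sigma;\R)$ are local coordinates. We call $|x(e)|$ and $|y(e)|$ the \emph{width} and \emph{height} of an arc $e$. Write $\widetilde\M$ for the set of marked surfaces above an orbit closure $\M$.

\begin{theorem}[Eskin--Mirzakhani--Mohammadi \cite{EM,EMM}, Filip \cite{Fi}]\label{thm:emm}
There are countably many orbit closures, and each is an algebraic subvariety of its stratum. In period coordinates, $\widetilde\M$ is locally a finite union of sets $V\times V$, where the subspaces $V\subset H^1(S,\Sigma;\R)$ have the same dimension $d=\dim_{\mathbb C}\M$.
\end{theorem}

We call these subspaces \emph{branches}. Since $\widetilde\M$ is closed and locally linear, a surface on the branch $V$ stays on it along any deformation with periods in $V\times V$.

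For a subspace $V$, call $x\in V$ \emph{generic} if $x(\gamma)\ne0$ for every $\gamma\in H_1(S,\Sigma;\Z)$ that does not vanish on $V$. A surface $(x,y)$ on a branch $V$ is \emph{generic} if $x$ and $y$ are generic, $y$ lies in no other branch, and the following hold for all such classes $\gamma,\gamma'$: we have $x(\gamma)\neq y(\gamma')$, and their holonomies are parallel only if $\gamma,\gamma'$ are proportional on $V$. If $x$ is generic, almost every $y$ gives a generic surface. A generic surface has no horizontal or vertical saddle connection.

\subsection{Cylinders}
On a generic surface on the branch $V$, let $\CC$ be the set of all maximal cylinders in one direction. Orient their core curves $c_j$ in the same direction, let $c_j^*$ be the intersection number with $c_j$, and let $\ell_j$ be its length. The \emph{modulus} $m_j$ is the area of the cylinder divided by $\ell_j^2$. Set
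\[
\Tw(\CC)=\Big\{s\in\R^\CC:\ \sum s_j\ell_jc_j^*\in V\Big\}.
\]
For $u\in V$ the ratio $u(c_j)/\ell_j$ is independent of $j$. Hence the product of Dehn twists about the $c_j$ with exponents $k\in\Z^\CC$ preserves $V$ if and only if $k\in\Tw(\CC)$.

\begin{theorem}[Wright {\cite[Theorem 1.1]{Wr}}]\label{thm:wright}
Shearing or stretching all cylinders of $\CC$ by the same matrix keeps the surface in $\M$. In particular $(m_j)\in\Tw(\CC)$.
\end{theorem}

We will often use a fact from linear algebra, proved by choosing a linear section of the restriction map.
\begin{itemize}
\item[(L)] For a subspace $W\subset\R^E$, with $E$ finite, there is a constant $C$ as follows. For all $u\in W$ and $Z\subset E$ there is $w\in W$ with $w|_Z=0$ and $\|u-w\|_\infty\le C\|u|_Z\|_\infty$.
\end{itemize}

\subsection{Delaunay triangulations}
An \emph{empty rectangle} is an immersed closed rectangle with horizontal and vertical sides and no singular point in its interior. On a generic surface, the saddle connections that lie in empty squares are the edges of a triangulation \cite[Proposition 2.1]{Gu}. We call it the \emph{Delaunay triangulation}.

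\subsection{Cutting sequences and substitutions}
Let $\Pi$ be a decomposition of $S$ into topological polygons with vertex set $\Sigma$. Its lift to the universal cover of $S\setminus\Sigma$ is dual to a tree. A bi-infinite trajectory gives a path in this tree, and its \emph{cutting sequence} is the sequence of labels along the geodesic with the same ends. When the sides are straight, there is no backtracking and this is the usual sequence of sides crossed.

A \emph{substitution} replaces each letter by a nonempty word. Sequences are considered with every choice of origin, so all sets of sequences below are shift-invariant.

\section{Transition diagrams and flips}\label{sec:flips}

\subsection{States and cells}
Take a triangulation of $S$ with vertex set $\Sigma$, and orient its edges so that no triangle is bounded by an oriented cycle. In each triangle one side $c$, the \emph{wide} side, is homotopic to a side $a$ followed by a side $b$. We call $a,b$ the \emph{narrow} sides, and the vertex between them the \emph{apex}. We picture edges as pointing to the right. The triangle is \emph{up} if it lies above $c$, and \emph{down} otherwise. For a subspace $V\subset H^1(S,\Sigma;\R)$, put
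\begin{align*}
P&=\{x\in V:\ x(e)>0\text{ for every edge }e\},\\
Q&=\{y\in V:\ y(a)>0>y(b)\text{ in up triangles},\ \ y(a)<0<y(b)\text{ in down triangles}\}.
\end{align*}
For $(x,y)\in P\times Q$, each triangle is realized in the plane with the correct orientation and with area
\begin{equation}\label{eq:area}
\tfrac12\big(x(a)|y(b)|+x(b)|y(a)|\big).
\end{equation}
Gluing these triangles gives a marked surface, also denoted by $(x,y)$.

\begin{definition}\label{def:state}
A \emph{state} $T$ is such an oriented triangulation together with a subspace $V$ for which the cones $P=P(T)$ and $Q=Q(T)$ are nonempty. Its \emph{cell} is the family of surfaces $P(T)\times Q(T)$. The state is \emph{of type $\M$}, and its cell is a \emph{cell of $\M$}, if $\dim V=d$ and the cell lies in $\widetilde\M$. Two states are \emph{isomorphic} if a mapping class takes one to the other.
\end{definition}

The Delaunay triangulation of a generic surface on a branch $V$, with edges oriented to the right, is a state of type $\M$ whose cell contains that surface. Indeed, an apex lying between the other two vertices in both coordinates would be interior to the circumscribed square.

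\subsection{Transition diagrams}
A \emph{transition} is a passage through a triangle from a lower side to an upper side: from $c$ to $a$ or $b$ in an up triangle, and from $a$ or $b$ to $c$ in a down triangle. The \emph{transition diagram} has the edges of $T$ as vertices and the transitions as arrows. Its paths are called \emph{admissible}, and $\Ad(T)$ is the set of bi-infinite ones. Each upward vertical trajectory gives an element of $\Ad(T)$. The set of sequences so obtained depends only on $x$.

Fix $(x,y)$ in the cell, and let $\delta>0$ be the least height of a narrow side. Develop an admissible path in the plane. The definition of $Q$ gives the following monotonicity.
\begin{itemize}
\item[(M)] At each transition one endpoint of the crossed edge stays fixed, and the other rises by at least $\delta$, along the third side of the triangle. The width decreases in an up triangle and increases in a down triangle.
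\end{itemize}
An upward ray from an edge can meet $\Sigma$ only at the apex of an up triangle. By (M), this apex is higher than both endpoints of the edge. The symmetric statement holds downward. Hence \emph{the bounding rectangle of every triangle is empty}.

An edge is \emph{large} if it is wide in both adjacent triangles; a widest edge is large. The two triangles at a large edge $e=LR$ form a quadrilateral with left, bottom, right and upper vertices $L,B,R,U$. It is inscribed in an empty rectangle $\Bx(e)$ of width $x(e)$ and height
\[
H(e)=y(U)-y(B)\ge|y(e)|+2\delta .
\]

\subsection{Flips and their substitutions}
To \emph{flip} a large edge $e$ is to replace it by the diagonal $BU$, with either orientation for which the new cone $P(T')$ is nonempty. Suppose the diagonal points from $B$ to $U$; the other case is the mirror image. Then $LBU$ is a down triangle with apex $B$, and $BUR$ is an up triangle with apex $U$. Thus $T'$ is a state, with
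\[
P(T')=P(T)\cap\{x(BU)>0\},\qquad Q(T')\supset Q(T).
\]
It is of type $\M$ if $T$ is, and its narrow sides still have height at least $\delta$. A generic $x\in P(T)$ selects exactly one outcome, and we say that this flip \emph{follows} $x$. We give the new edge the \emph{label} of the old one. So a flip decreases the width of its label and increases its height by at least $2\delta$.

The substitution of the flip fixes the transitions outside the quadrilateral, and inside it is
\begin{align*}
(LB\to LU)&\mapsto(LB\to e)(e\to LU), & (BU\to LU)&\mapsto(e\to LU),\\
(BR\to UR)&\mapsto(BR\to e)(e\to UR), & (BR\to BU)&\mapsto(BR\to e).
\end{align*}
It maps $\Ad(T')$ into $\Ad(T)$, and maps the $T'$-coding of a trajectory to its $T$-coding.

\begin{example}
On the torus with one marked point there is one state up to isomorphism. It has one large edge and two other edges $a,b$. The flip subtracts the smaller of $x(a),x(b)$ from the larger, which is the Farey algorithm.
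\end{example}

Write $T\preceq T'$ if $T'$ is obtained from $T$ by flips. Distinct large edges share no triangle, so their flips commute. The \emph{full flip} $F(T,x)$ is the result of flipping every large edge of $T$, following $x$. Its iterates are written $F^k(T,x)$.

\begin{lemma}\label{lem:commute}
Let $x\in P(T)$ be generic and let $y\in Q(T)$.
\begin{enumerate}
\item If $T\preceq T'$ and $x\in P(T')$, then $F(T,x)\preceq F(T',x)$.
\item Any $k$ successive flips following $x$ can be completed to a rearrangement of the flips leading to $F^k(T,x)$. In particular, the successive edges carrying a given label do not depend on the order of the flips.
\item If $T'\succeq F^k(T,x)$, then $H(e)\ge k\delta$ for every large edge $e$ of $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ come from $T$ by one flip, of an edge $e$. The other large edges of $T$ remain large, so $T'\preceq F(T,x)\preceq F(T',x)$, using only commutation of flips. Induction gives (1) and (2).

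A large edge $f$ of $T'$ that was not large in $T$ is the wide side of a new triangle. In the notation above, either $f=LU$, with bottom vertex $B$ and upper vertex at least $\delta$ above $U$, or $f=BR$, which is symmetric. So $H(f)\ge H(e)+\delta$. Thus the minimum of $H$ never decreases, and a full flip raises it by at least $\delta$.
\end{proof}

\subsection{Balancing}
Take a generic surface $(x,y)$ in a cell of $\M$. Call the flip of a large edge $e$, following $x$, \emph{due} if $H(e)<x(e)$. To \emph{balance} the state is to perform due flips, in any order, until none is left. This terminates, since heights grow by at least $2\delta$ and widths decrease. The result need not be Delaunay, because we never flip backward, but it can be compared with the Delaunay triangulation.

\begin{lemma}\label{lem:balance}
Let $f$ be an edge of the balanced state.
\begin{enumerate}
\item If $f$ was created during balancing, or if $|y(f)|<x(f)$, then $f$ is a Delaunay edge.
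\item In any case, $f$ is homologous to a signed sum of Delaunay edges of heights at most $|y(f)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a saddle connection \emph{upright} if it lies in an empty rectangle that is taller than wide, and \emph{flat} if it lies in one that is wider than tall. If it is both, then one of the two rectangles contains a square containing it, so it is Delaunay.

Every edge of the balanced state is upright, by downward induction on width. For a large edge $e$, use $\Bx(e)$. Any other edge is a narrow side of a triangle whose wide side $c$ is upright. The maximal vertical extension of the bounding rectangle of $c$ is taller than wide and contains that triangle.

The edges in (1) are also flat: use the box of the flip that created $f$, or the bounding rectangle of $f$. This proves (1).

For (2), let $f$ be any upright saddle connection that is not flat. The maximal horizontal extension of its bounding rectangle is taller than wide, and has a singular point inside its left side. This point splits $f$ into two saddle connections in the same rectangle. Both are upright, and their widths and heights are less than $|y(f)|$. Only finitely many saddle connections satisfy these bounds, so repeated splitting ends with Delaunay edges.
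\end{proof}

\section{Finiteness of Delaunay states}\label{sec:delaunay}

\subsection{Plumbing markings}
Consider the universal deformation of a stable pointed curve over a small polydisc. Near the $i$-th node it has the form $uv=t_i$. Trivialize it smoothly outside the \emph{necks} $\{|u|,|v|<\rho\}$, respecting the marked points and the coordinates $u,v$ near the boundary circles. Mark a smooth fiber by extending across each neck so that $\arg u$ changes by $\arg t_i\in[0,2\pi)$ along a fixed cross-cut. We call this a \emph{plumbing marking}.

\begin{lemma}\label{lem:plumb}
Every sequence of generic surfaces of $\M$ has a subsequence whose underlying pointed curves converge to a stable curve and whose branches, read in plumbing markings, are all equal.
\end{lemma}

\begin{proof}
The first assertion is the compactness of the Deligne--Mumford space. By Theorem~\ref{thm:emm}, the smooth locus of $\M$ in the Hodge bundle over the polydisc is a difference of closed analytic sets. Intersect it with the unit sphere bundle over a smaller closed polydisc, and separate the cases $\arg t_i\in[0,\pi)$ and $\arg t_i\in[\pi,2\pi)$. We get finitely many relatively compact semianalytic sets, each with finitely many connected components \cite[\S2]{BM}. On each component the marking varies continuously and the branch is constant. After rescaling, infinitely many of our surfaces lie in one component.
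\end{proof}

The next lemma is essentially known; see \cite{Wr} and the Cylinder Finiteness Theorem of Mirzakhani and Wright \cite{MW}. We derive the form that we need.

\begin{lemma}\label{lem:cyl}
Over all generic surfaces of $\M$ and all directions, the ratios $\ell_i/\ell_j$ and the subspaces $\Tw(\CC)$ take finitely many values. Each $\Tw(\CC)$ is spanned by integer vectors.
\end{lemma}

\begin{proof}
These data depend only on $V$ and the core curves. Suppose they are pairwise different along a sequence of surfaces. By Theorem~\ref{thm:wright} we may stretch the cylinders until all their moduli tend to infinity, and then perturb to generic surfaces. The core curves are now among the pinched curves in Lemma~\ref{lem:plumb}. So both they and $V$ are constant along a subsequence, a contradiction.

Let $s\in\Tw(\CC)$. Shearing the $j$-th cylinder by $\lambda s_j$ turns keeps the surface on the branch $V$, for every $\lambda\in\R$. Undoing $\lfloor\lambda s_j\rfloor$ Dehn twists brings it into a compact set of marked surfaces, which meets finitely many branches. Hence the vectors $\lfloor\lambda s\rfloor$ lie in finitely many cosets of $\Tw(\CC)\cap\Z^\CC$. Dividing by $\lambda\to\infty$ shows that $s$ is in the span of this group.
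\end{proof}

\subsection{Delaunay edges in degenerating surfaces}

\begin{proposition}\label{prop:finite}
Up to mapping classes, there are finitely many pairs $(D,V)$ in which $D$ is the Delaunay triangulation of a generic surface on a branch $V$ of $\M$.
\end{proposition}

\begin{proof}
Take any sequence of generic surfaces, with differentials $\omega_n$ and Delaunay triangulations $D_n$. We find a subsequence along which the pairs are equivalent. By Lemma~\ref{lem:plumb}, assume that the curves converge and that $V$ is constant in plumbing markings. Below, \emph{bounded} means independently of $n$.

We use the following standard fact \cite[Theorem 10]{EKZ}; see also \cite{BCGGM}. Along a subsequence, each component of the stable curve has scales $\lambda_n>0$ such that $\omega_n/\lambda_n$ converges, locally uniformly away from the nodes, to a nonzero differential on that component. Away from the nodes, the limit vanishes only at marked points.

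\smallskip
\emph{Step 1 (Necks).} On a neck, write $\omega_n=u^\kappa e^{h_n(u)}\,du/u$, where $\kappa\in\Z$ is eventually constant. The function $uh_n'(u)$ is bounded on both boundary circles and has no constant Laurent term. By Cauchy's estimates, $h_n$ is within $O(|u|+|v|)$ of a constant on a smaller neck. We shrink the necks so that this error is small. The same description holds on small punctured discs about the marked points, with $\kappa\ge1$.

Suppose $\kappa\ne0$. Along a straight segment the velocity of $u^\kappa$ has nearly constant argument, so $u^\kappa$ turns by at most $2\pi$ about the origin. Thus $\arg u$ changes by a bounded amount.

Suppose $\kappa=0$. A primitive of $\omega_n$ is then a constant multiple of $\log u+\psi_n(u)$, where $\psi_n$ is single-valued and $\psi_n$, $u\psi_n'$ are small. So, after trimming bounded collars, the neck is a flat cylinder whose angular coordinate is within a bounded amount of $\arg u$. Let $C_i$ be the maximal cylinder containing it, with modulus $m_i$ and direction $\theta_i$. An adjacent component of the complement of the necks has diameter bounded by a multiple of the circumference. By stability, it does not lie inside $C_i$. Hence the modulus of the neck is $m_i+O(1)$.

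Every cylinder other than the $C_i$ has bounded modulus. Indeed, the core of a cylinder of large modulus is a pinched curve, and its turning number $\kappa$ is zero.

\smallskip
\emph{Step 2 (Delaunay edges).} A Delaunay edge is homotopic to the union of the two segments joining its endpoints to the center of its square. Each of these is a shortest path from the center to $\Sigma$ for the norm $\max(|dx|,|dy|)$. It therefore minimizes length between any two of its points.

Enlarge each component of the complement of the necks by fixed collars. It has diameter $O(\lambda_n)$, so a minimizing segment has length $O(\lambda_n)$ between its first and last visits to it. Crossing a fixed collar, whether of a neck or of a punctured disc, costs at least a fixed multiple of $\lambda_n$. So our path splits into boundedly many parts. Each part either has bounded rescaled length in a fixed compact set away from nodes and marked points, or lies in a neck or punctured disc. By Step 1, only the parts in necks with $\kappa=0$ can wind an unbounded number of times.

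Let $c$ be the holonomy of the core of $C_i$. A minimizing segment in this neck has a holonomy $z$ that minimizes $\|z+kc\|_\infty$ over $k\in\Z$. As a function of real $k$ this norm is convex. Its unique minimum occurs when $z+kc$ lies on the line of slope $\pm1$ whose sign is opposite to that of the slope of $c$. So $z$ differs from a vector on this line by at most one circumference. Let $f(\theta_i)$ be the cotangent of the angle from $c$ to this line; then $|f(\theta_i)|\le1$. We conclude that a passage across the neck twists $f(\theta_i)m_i+O(1)$ times, and that an excursion returning to the same end winds a bounded number of times.

Consequently, if $\varphi_n$ is a product of Dehn twists in the $C_i$ with exponents $f(\theta_i)m_i+O(1)$, then the triangulations $\varphi_n^{-1}D_n$ lie in finitely many isotopy classes.

\smallskip
\emph{Step 3 (Untwisting within $V$).} Let $\theta$ be one of the directions $\theta_i$, and let $\CC$ be the set of all cylinders in that direction. The vector $(f(\theta)m_j)_{j\in\CC}$ lies in $\Tw(\CC)$, and its coordinates outside the $C_i$ are bounded. By (L) and Lemma~\ref{lem:cyl}, it is within bounded distance of an integer vector of $\Tw(\CC)$ supported on the $C_i$. Use these vectors, for all $\theta$, as the exponents of $\varphi_n$. Then $\varphi_n$ preserves $V$, and $\varphi_n^{-1}(D_n,V)$ takes finitely many values.
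\end{proof}

An annulus with given boundary vertices and no interior vertex has finitely many triangulations up to Dehn twists, and these are connected by diagonal exchanges. So there is $N_0=N_0(S,\Sigma)$ as follows. If two triangulations agree outside a union of such annuli, then after twisting one of them in the annuli they differ by at most $N_0$ diagonal exchanges.

\begin{definition}
A state of type $\M$ is \emph{good} if its triangulation is within $N_0$ diagonal exchanges of the Delaunay triangulation of a generic surface on the same branch $V$.
\end{definition}

By Proposition~\ref{prop:finite}, there are finitely many good states up to isomorphism.

\section{Synchronizing the flips}\label{sec:sync}

In the following proposition the widths $x_n$ may degenerate at several different scales. This generality is what will give a uniform bound on the number of flips needed to reach a good state.

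\begin{proposition}\label{prop:return}
Let $T$ be of type $\M$. Let $x_n\in P(T)$ be generic, and suppose that for each $k$ the state $F^k(T,x_n)$ is equal to a fixed state $T_k$ for all large $n$. Then there is a good state $T'$ with $T\preceq T'\preceq T_k$ for some $k$.
\end{proposition}

The proof occupies this section. We may pass to subsequences, and we may replace $T$ by any $T_k$. Call $T'\succeq T$ \emph{visited} if $x_n\in P(T')$ for all large $n$. By Lemma~\ref{lem:commute}, a visited state precedes some $T_k$. Also, for fixed $k$ and large $n$, any $k$ flips following $x_n$ lead to a visited state. Our aim is to build an auxiliary surface whose Delaunay triangulation is visited, except possibly inside some annuli.

\subsection{Frozen edges and pieces}
Fix $y\in Q(T)$ such that all the surfaces $(x_n,y)$ are generic. A label is \emph{active} if it is flipped infinitely often along $(T_k)$, and \emph{frozen} otherwise. The heights of active edges tend to infinity. After replacing $T$, we assume that frozen edges are never flipped, and that every active edge is more than twice as high as every frozen edge. By Lemma~\ref{lem:commute}(2), a frozen edge is not large in any visited state.

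Cut $S$ along the frozen edges. The components that contain an active edge are the \emph{pieces}. Flips in different pieces are independent. A triangle in a piece has at most one frozen side, by our assumption on heights. Such a side is narrow, because the triangle is eventually destroyed by a flip, necessarily of its wide side.

A piece is \emph{annular} if each of its triangles has a frozen side. This says that the piece has as many frozen sides as triangles, so it does not depend on the visited state.

After passing to a subsequence, we can group the pieces into classes $I_1,\dots,I_r$ with scales $s_1(n),\dots,s_r(n)>0$ such that $s_{j+1}(n)/s_j(n)\to0$ and, on the edges of each piece in $I_j$, the widths $x_n/s_j(n)$ converge to a nonzero limit $\mu$. The limit $\mu$ is defined separately on each piece, including its boundary. It extends linearly to the edges of that piece in all visited states.

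\begin{lemma}\label{lem:pieces}
On each piece, $\mu$ vanishes on the frozen sides and is positive on the active edges of every visited state. If the piece is not annular, the $\mu$-widths of its edges in $T_k$ tend to zero.
\end{lemma}

\begin{proof}
The area $A$ of the piece, computed from $(\mu,y)$ by \eqref{eq:area}, is positive and unchanged by flips. If $a$ is a frozen side, the other narrow side $b$ of its triangle is active. Since $\mu(a)|y(b)|\le2A$ and $|y(b)|\to\infty$, we get $\mu(a)=0$. As $A>0$, some active edge has $\mu>0$ at every stage.

Widths decrease along each label, so the set of labels with $\mu=0$ is eventually constant. Suppose that after this time some triangle has an active side $e$ with $\mu(e)=0$ and another side with $\mu>0$. Its wide side has $\mu>0$. When that side is flipped, the new triangle at $e$ contains the new edge, which again has $\mu>0$. So $e$ never becomes large, a contradiction. By connectedness all active edges eventually have $\mu>0$, and hence so do all earlier ones.

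Call a label \emph{fat} if its $\mu$-widths have a positive limit. Suppose fat labels exist, and let $\beta>0$ be the least of these limits. Take $k$ so large that all other labels have $\mu<\beta/2$ and all active heights exceed $2A/\beta$. In a triangle with a fat side, the wide side and one narrow side $a$ are fat. The other narrow side $b$ has $|y(b)|\le2A/\beta$, so it is frozen. By connectedness, every triangle of the piece is of this kind, and the piece is annular.
\end{proof}

\subsection{Annular pieces}\label{sec:annuli}
The triangles of an annular piece form a closed admissible path. We orient its core curve $c$ along this path. Consecutive active edges differ by a frozen edge, so $y$ has the same sign $\varepsilon$ on all of them. The two narrow sides of a triangle have opposite signs, so $y$ has sign $-\varepsilon$ on the frozen sides, and the slope of $c$ has sign $-\varepsilon$.

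Suppose $\varepsilon=+$; the other case is the mirror image. In the universal cover of the annulus, number the left vertices $L_i$ and the right vertices $R_j$ upward. The active edges $L_iR_j$ form a periodic monotone lattice path. Steps in $i$ increase the width and steps in $j$ decrease it, so both kinds occur. The edge $(i,j)$ is large exactly when it lies between $(i-1,j)$ and $(i,j+1)$. Its flip gives $(i-1,j+1)$, with width reduced by the widths of two frozen edges. By Lemma~\ref{lem:pieces}, the visited outcome is the one oriented from $L_{i-1}$ to $R_{j+1}$.

So visited flips raise the local minima of $j-i$, viewed as a function of $i+j$. They reach every path with the same period lying weakly above the given one: start where the paths differ and descend to a local minimum, which can then be raised. In particular, the \emph{forward twist}, which adds $\varepsilon c$ to each active edge, takes the triangulation of a visited state to that of a visited state.

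\begin{lemma}\label{lem:twist}
There are $t,t'\in V$ and a mapping class $\varphi$ preserving $V$ such that:
\begin{enumerate}
\item on the active edges of each annular piece, $t$ is a positive constant and $t'=\varepsilon t$;
\item $t$ and $t'$ vanish on all other edges;
\item $\varphi$ is a product of positive powers of the forward twists in all annular pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cylinder $C$ on $(x_n,y)$ with core $c$, put $\nu(C)=\operatorname{area}(C)/|x_n(c)y(c)|$. Fix an annular piece, in the class $I_j$. With the periods $(\mu,y)$ it is a vertical cylinder. So for large $n$ its core is the core of a cylinder on $(x_n,y)$ with area at least a fixed multiple of $s_j(n)$, while $x_n(c)=o(s_j(n))$. Thus $\nu\to\infty$ for this cylinder.

Let $\CC$ be the set of all cylinders parallel to it, with cores oriented upward. By Lemma~\ref{lem:cyl} we may assume that their number, the subspace $\Tw(\CC)$ and the heights of their cores are independent of $n$. We may also assume that on each of them $\nu$ is bounded or tends to infinity.

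We claim that if $C'\in\CC$ has $\nu(C')\to\infty$, then its core $c'$ is the core of an annular piece. Fix $k$ so that the active edges of $T_k$ are higher than $y(c')$. An edge $e$ of $T_k$ that meets $c'$ crosses $C'$, so
\[
|x_n(e)y(c')-y(e)x_n(c')|\ge\operatorname{area}(C').
\]
For large $n$ we have $|y(e)x_n(c')|<\operatorname{area}(C')$, so this determinant is positive. Hence $c'$ crosses all edges from below, and it defines a closed admissible path. By (M), the uncrossed sides of its triangles have height at most $y(c')$, so they are frozen. The widest crossed edge is large, hence active. Since a triangle in a piece has at most one frozen side, all crossed edges are active. The path therefore runs around an annular piece, which proves the claim. We may assume that this piece is independent of $n$.

The vector $(\nu(C'))_{C'\in\CC}$ is proportional to the vector of moduli, so it lies in $\Tw(\CC)$. By (L) and rationality, $\Tw(\CC)$ contains an integer vector $(k_i)$ that is positive where $\nu\to\infty$ and zero elsewhere. The pieces in its support include the given one, and they have the same $\varepsilon$ because their cores are parallel. The class $\pm\sum k_i\,y(c_i)\,c_i^*\in V$ is positive on their active edges and zero on all other edges. The product of their forward twists with exponents $k_i$ preserves $V$.

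Do this for every annular piece. Let $t$ be the sum of the resulting classes, let $t'$ be their sum with the signs $\varepsilon$, and let $\varphi$ be the product of the resulting mapping classes.
\end{proof}

\subsection{Heights supported on pieces}
Say that $w\in V$ \emph{suspends} a set $J$ of pieces, in a visited state, if $w(e)y(e)>0$ on the active edges of the pieces in $J$ and $w(e)=0$ on all other edges. Such a $w$ satisfies the inequalities defining $Q$ weakly. Hence, at a flip of $e$, we have $w(U)-w(B)\ge|w(e)|$. So the property persists in later visited states, and $|w|$ does not decrease along a label.

\begin{lemma}\label{lem:suspend}
After replacing $T$ by some $T_k$, there are $w_1,\dots,w_r\in V$ such that $w_j$ suspends $I_1\cup\dots\cup I_j$.
\end{lemma}

\begin{proof}
Suppose that $w$ suspends $J=I_1\cup\dots\cup I_{j-1}$ in $T$, with $w=0$ if $j=1$. By Proposition~\ref{prop:finite}, one constant $C\ge1$ works in (L) for all Delaunay pairs $(D,V)$, using the edges of $D$ as coordinates. Let $h$ exceed all heights in $T$, and choose $k$ so that the active edges of $T_k$ are higher than $Ch$. By Lemma~\ref{lem:pieces} there is $\Lambda$ such that $H(e)<\Lambda\mu(e)$ for all flips in the pieces of $I_j$ on the way to $T_k$.

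For large $n$, balance $T$ on a generic surface
\[
\big(\Lambda x_n/s_j(n),\ y_n\big),\qquad y_n=y+K_nw+o(1).
\]
We take $K_n$ so large that no flip is due in the pieces of $J$. No flip is due in the pieces of smaller scale either, since their widths tend to zero. In the pieces of $I_j$ the widths are bounded and each flip raises a height by at least $\delta$. So the number of due flips there is bounded independently of $n$. For large $n$ the process therefore stays among visited states, and no frozen edge is flipped. The flips in $I_j$ that lead to $T_k$ are due, and we perform them first.

Let $T'$ be the balanced state. By Lemma~\ref{lem:balance}(1), its active edges in $I_j$ are Delaunay, and they are higher than $Ch$. By (L), some $w'\in V$ vanishes on all Delaunay edges of height at most $h$ and is within $Ch$ of $y_n$ on every Delaunay edge. Thus $w'$ has the sign of $y$ on the active edges of $I_j$. The frozen edges and the edges in pieces of smaller scale have height at most $h$, so $w'$ vanishes on them by Lemma~\ref{lem:balance}(2).

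For large $K'$, the vector $w_j=w'+K'w$ suspends $J\cup I_j$ in $T'$. Replace $T$ by some $T_{k'}\succeq T'$ and continue.
\end{proof}

\subsection{Returning to a good state}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
We balance $T$ on the surface
\[
x^*=x_n+Kt,\qquad y^*=\eta\sum_{j=1}^r s_j(n)\,w_j+Kt'+y_0 ,
\]
where $y_0\in Q(T)$. It lies in the cell of $T$. We choose $\eta>0$ small, then $n$ large, then $K$ large, and finally $y_0$ very small, in such a way that the surface is generic.

On a non-annular piece of $I_j$ we have $x^*=x_n$, and $(x^*,y^*)/s_j(n)$ is as close as we like to $(\mu,\eta w_j)$. Fix $k$ so that every active label is flipped on the way to $T_k$. Choose $\eta$ so small that, in the non-annular pieces, all these flips are due for $(\mu,\eta w_j)$. In these pieces $\mu$ tends to zero, by Lemma~\ref{lem:pieces}, while $|w_j|$ does not decrease. So for some $k'$, their active edges in $T_{k'}$ are higher than they are wide, and their flips are not due. Choose $n$ so large that these finitely many strict inequalities persist and $x_n\in P(T_{k'})$. In the non-annular pieces, balancing can then begin with the flips leading to $T_k$, and it uses only flips leading to $T_{k'}$.

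In an annular piece, a due edge $e$ has $x^*(e)>|y^*(e)|\ge Kt(e)$. Choose $K$ so that $Kt(e)$ exceeds twice the width of every frozen edge. By \S\ref{sec:annuli}, every due flip in the annulus then has the visited outcome.

By induction, the process stays among visited states and never flips a frozen edge. Let $T'$ be the result. Its active edges in non-annular pieces were created during balancing. On frozen edges $y^*=y_0$, so these edges are wider than they are high. By Lemma~\ref{lem:balance}(1), $T'$ agrees with the Delaunay triangulation $D$ of $(x^*,y^*)$ outside the annular pieces.

There is therefore a product $\psi$ of twists in these annuli such that the triangulation $\psi T'$ is within $N_0$ diagonal exchanges of $D$. For large $m$, the mapping class $\varphi^m\psi$ is a product of forward twists. So the triangulation $\varphi^m\psi T'$, with the subspace $V$, is a visited state. It is within $N_0$ exchanges of $\varphi^mD$. Since $\varphi$ preserves $V$, the latter is the Delaunay triangulation of a generic surface on the branch $V$. Hence this visited state is good.
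\end{proof}

\section{Rauzy diagrams and Farey maps}\label{sec:farey}

\begin{definition}\label{def:diagram}
A \emph{subdivision} of a state $T$ is a finite family of states, each obtained from $T$ by a full flip and possibly further flips, whose cones $P$ are disjoint and contain all generic points of $P(T)$. A \emph{finite Rauzy diagram} is a finite set $\G$ of states, with a subdivision of each into states isomorphic to members of $\G$.
\end{definition}

We fix these isomorphisms and view $\G$ as a directed graph, with one arrow for each state in each subdivision. An arrow $\gamma$ from $T$ to $T'$ carries a substitution $\sigma_\gamma\colon\Ad(T')\to\Ad(T)$, the composition of those of its flips. It also carries a linear bijection from a subcone of $P(T)$ onto the whole of $P(T')$. These bijections form the \emph{Farey map} of $\G$. The itinerary of a generic $x$ under this map is an infinite path in $\G$. By Lemma~\ref{lem:commute}(1), subdividing $k$ times leads to states $\succeq F^k(T,x)$.

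\subsection{Construction of the diagram}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}, first part]
For each state $T$ of type $\M$ there is $N(T)$ such that every generic $x\in P(T)$ admits a good state $T'$ with
\begin{equation}\label{eq:return}
F(T,x)\preceq T'\preceq F^{N(T)}(T,x).
\end{equation}
Otherwise, choose $x_n$ for which the exponent $n$ fails. By a diagonal argument, assume that each $F^k(T,x_n)$ is eventually constant. Proposition~\ref{prop:return}, applied to the state $F(T,x_n)$, then gives a contradiction.

Let $N$ be an exponent that works for all good states. Let $\G$ consist of one representative of each isomorphism class of states $F^N(G,x)$, with $G$ good and $x$ generic. This set is finite.

Given $T=F^N(G,x)$ in $\G$, fix a good state $G'$ with $F(G,x)\preceq G'\preceq T$. All these flips also follow every generic $x'\in P(T)$. So Lemma~\ref{lem:commute}(1) gives
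\[
F^N(G',x')\succeq F^{N+1}(G,x')=F(T,x').
\]
As $x'$ varies, the states $F^N(G',x')$ are finite in number, and distinct ones have disjoint cones. They form a subdivision of $T$ into states isomorphic to members of $\G$. Thus $\G$ is a finite Rauzy diagram.

Now let $T$ be any state of type $\M$. For each of the finitely many states $T''=F^{N(T)}(T,x)$, fix a good $T'$ as in \eqref{eq:return}. Subdivide $T'$ by $N$ full flips, and then $N(T)$ more times using $\G$. Each resulting state comes after $N(T)$ full flips of $T$, so its cone is contained in $P(T'')$ or disjoint from it. Keep those contained in $P(T'')$. As $T''$ varies, they form the required subdivision of $T$.
\end{proof}

\subsection{The converse}
Let $g_t=\operatorname{diag}(e^t,e^{-t})$. We use a theorem of Chaika and Eskin \cite[Theorem 1.1]{CE}: for every surface, the forward $g_t$-orbit of almost every rotation of it equidistributes in its $SL(2,\R)$-orbit closure, and in particular is dense there.

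\begin{proof}[Proof of Theorem~\ref{thm:diagram}, second part]
Let $T$, with subspace $V$, be subdivided into states of a finite Rauzy diagram. Then every generic $x\in P(T)$ is followed by an infinite sequence of flips whose states lie in a fixed finite set of isomorphism classes.

There are countably many orbit closures, so a subset of positive measure in the cell consists of surfaces with the same orbit closure $\M$. By Theorem~\ref{thm:emm}, $V$ is contained in a branch and the whole cell lies in $\widetilde\M$. It remains to prove that $\dim V\ge d$.

Rotating one of these surfaces slightly, we find $Y=(x,y)$ in the cell, with $x$ generic, whose forward $g_t$-orbit is dense among the surfaces of $\M$ of the same area. Let $Z$ be any such surface with no horizontal saddle connection, and take $t_n\to\infty$ with $g_{t_n}Y\to Z$. In the flip sequence of $x$, let $T^n$ be the first state with an edge higher than $e^{t_n}$. For large $n$, on the surface $g_{t_n}Y$ all edges of $T^n$ have height at most $2$, and one has height at least $1$.

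For large $n$, the empty rectangles on $g_{t_n}Y$ whose height is bounded below have bounded width. Otherwise $Z$ would contain an infinite horizontal strip, hence a horizontal cylinder and a horizontal saddle connection. Also, saddle connections of bounded length on $g_{t_n}Y$ have height bounded below. Recall that the bounding rectangle of a triangle is empty. So if one side of a triangle of $T^n$ has height bounded below, then all three sides have bounded length, and hence height bounded below. Passing from triangle to triangle, we see that all edges of $T^n$ have bounded length.

Re-mark the surfaces $g_{t_n}Y$ so that they converge to a marking of $Z$. Along a subsequence, the triangulation of $T^n$ is now constant. So is its subspace $V'$, since only finitely many isomorphism classes occur. The periods of $Z$ therefore lie in $V'\times V'$, where $V'$ is one of the countably many images of $V$ under mapping classes. After scaling, this applies to almost every $Z\in\M$. Hence $\dim V\ge d$.
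\end{proof}

\section{Characterization of cutting sequences}\label{sec:char}

\subsection{Characterization of transition sequences}
Let $\CS(T)\subset\Ad(T)$ be the closure of the set of transition sequences of vertical trajectories on the surfaces in the cell of $T$. A finite word that occurs for some $x$ also occurs for nearby $x$, so generic $x$ suffice.

Fix $(x,y)$ in the cell and develop a sequence $u\in\Ad(T)$ in the plane. An \emph{obstruction} is a pair $(p,q)$, where $p$ is the left endpoint of a crossed edge, $q$ is the right endpoint of a crossed edge, and $x(p)\ge x(q)$. Its \emph{gap} is $|y(p)-y(q)|$. If the edges of a finite subword give no obstruction, an open set of vertical lines crosses them all, and the subword is realized by a trajectory.

\begin{lemma}\label{lem:gap}
Let $T\preceq T'$, $x\in P(T')$ and $y\in Q(T)$. If $u$ is the image of a sequence in $\Ad(T')$, then every obstruction of $u$ has gap at least the minimum of $H$ over the large edges of $T'$.
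\end{lemma}

\begin{proof}
First let $T=T'$, and let $(f_i)$ be the crossed edges. By symmetry, assume that $q$ is the right endpoint of $f_i$ and $p$ is the left endpoint of $f_j$, with $i<j$. Shrink the interval $[i,j]$ to a minimal one giving an obstruction of this kind. By (M), this does not increase $y(p)-y(q)$. By minimality, the first transition moves the right endpoint to the right, so $q$ is the apex of a down triangle. Likewise, $p$ is the apex of an up triangle at the last transition. Somewhere in between, a down triangle is followed by an up triangle, across a large edge $e$. By (M), $y(p)-y(q)\ge H(e)$.

It remains to show that, for a single flip, an obstruction of $u$ gives an obstruction of its preimage with no larger gap. In the notation of \S\ref{sec:flips}, the two sequences have the same left and right endpoints, with two exceptions. A passage $LB\to e\to LU$ loses the right endpoint $R$, and a passage $BR\to e\to UR$ loses the left endpoint $L$.

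Suppose $q=R$ is lost. The right endpoints $B$ and $U$ survive and lie to the left of $R$, so both form obstructions with $p$. We have $x(p)>x(L)$. Going forward, the left endpoint moves right only when it moves to the apex of an up triangle. So if $p$ comes after $L$, then $y(p)\ge y(U)>y(R)$ by (M), and we replace $q$ by $U$. If $p$ comes before $L$, then likewise $y(p)\le y(B)<y(R)$, and we replace $q$ by $B$. In both cases the gap decreases. If $p$ is lost, we treat it symmetrically.
\end{proof}

\begin{proposition}\label{prop:char}
Let $T$ be a vertex of a finite Rauzy diagram $\G$. A sequence $u$ lies in $\CS(T)$ if and only if there is an infinite path $\gamma_1\gamma_2\cdots$ in $\G$, starting at $T$, such that for every $k$ the sequence $u$ is the image of an admissible sequence under $\sigma_{\gamma_1}\cdots\sigma_{\gamma_k}$. If $u$ codes a trajectory on $(x,y)$ with $x$ generic, one can take the itinerary of $x$ under the Farey map.
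\end{proposition}

\begin{proof}
The last assertion holds because each substitution converts one coding of a trajectory into the preceding one. Let $E_k$ be the union of the images of admissible sequences over all paths of length $k$ from $T$. The sets $E_k$ are compact and decreasing, and they contain the codings for generic $x$. So they contain $\CS(T)$. By K\"onig's lemma, the condition in the statement is equivalent to $u\in\bigcap E_k$.

Conversely, let $u\in\bigcap E_k$, let $v$ be a finite subword, and fix $y\in Q(T)$. The vertical distances between endpoints of the edges of $v$ are bounded by a constant independent of $x$. For each $k$, the sequence $u$ comes from a state $T'$ obtained by $k$ subdivisions. Take a generic $x\in P(T')$. By Lemmas~\ref{lem:gap} and~\ref{lem:commute}(3), all obstructions have gap at least $k\delta$. So for large $k$ the word $v$ has none, and it is realized on $(x,y)$.
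\end{proof}

\subsection{From transitions to polygon sides}

\begin{lemma}\label{lem:sides}
Let $T$ be a state and let $\Pi$ be a polygon decomposition. There is $k$ such that every state $T'\succeq F^k(T,x)$, for any generic $x$, has a map $\tau$ from its transitions to finite words in $\A$ with two properties. It sends the transition sequence of every vertical trajectory in the cell of $T'$ to its cutting sequence. It erases only boundedly many consecutive letters of an admissible sequence.
\end{lemma}

\begin{proof}
Fix $y\in Q(T)$, and identify the surfaces $(x,y)$ with one another by maps that are affine on the triangles of $T$. The vertical coordinate on the universal cover of $S\setminus\Sigma$ is then independent of $x$. Draw $\Pi$ with piecewise linear sides, and let $h$ bound the vertical extent of a lifted polygon. The \emph{level} of a lifted polygon is the infimum of its vertical coordinate. Choose $k$ with $k\delta>4h$, and work on one surface $(x,y)$ with $x\in P(T')$.

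A vertical line determines a geodesic of lifted polygons. Their levels change by at most $h$ at each step and go from $-\infty$ to $+\infty$. Let $e$ be a lifted large edge of $T'$, and let $l(e)$ be the vertical coordinate of the center of $\Bx(e)$. For a line through $e$, let $\Delta(e)$ be the first polygon of its geodesic with level above $l(e)$. It is also the first with level in $(l(e),l(e)+h]$.

Since $H(e)>4h$, a polygon with level in this interval lies strictly between the bottom and top ordinates of $\Bx(e)$. Two lines through $e$ bound an empty subrectangle of $\Bx(e)$, so they have the same algebraic intersection with each side of such a polygon. Hence their geodesics contain the same such polygons, with the same entry and exit sides, and therefore in the same order. So $\Delta(e)$ and its entry and exit sides do not depend on the line.

Cut admissible sequences at large edges into \emph{bands}. A band from $e$ to $e'$ passes through up triangles and then down triangles. The edge separating these two parts determines the band, and any vertical line through that edge follows the whole band. By (M) we have $l(e')\ge l(e)+\delta$. So along such a line $\Delta(e)$ precedes or equals $\Delta(e')$. Let $\tau$ send the transition leaving the separating edge to the word of sides read from $\Delta(e)$ to $\Delta(e')$, and let it erase all other transitions.

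For any admissible sequence, these words concatenate without backtracking, since they respect the entry and exit sides of each $\Delta(e)$. Only boundedly many consecutive words are empty, since $l(e)$ grows by at least $\delta$ per band. By equivariance under deck transformations, $\Delta(e)$ is at bounded distance from $e$ in the dual tree. So the resulting geodesic has the same ends as any trajectory with the given transition sequence.
\end{proof}

\subsection{An $\mathcal S$-adic characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\G$ be the diagram given by Theorem~\ref{thm:diagram}. Subdivide the states defining $\U$ into states of $\G$, and keep subdividing until Lemma~\ref{lem:sides} applies. We obtain finitely many states $T^i$, with maps $\tau^i$. Transition sequences depend only on $x$, so the closure that we want to describe is
\[
\bigcup_i\tau^i\big(\CS(T^i)\big).
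\]
Proposition~\ref{prop:char} describes this set by paths in $\G$. It remains to remove the requirement that the substitutions follow a path.

Let $\G'$ be the set of vertices that can be reached from the $T^i$ by arbitrarily long paths. After $|\G|$ more subdivisions, we may assume that all $T^i$ belong to $\G'$. No arrow leaves $\G'$. Each of its vertices has an incoming arrow from $\G'$ and can be reached from some $T^i$. Take the disjoint union of the transition diagrams of the vertices of $\G'$ as our graph, with arrows $\A'$ and bi-infinite paths $\Ad$.

For every choice of one incoming arrow $\gamma(v)$ at each vertex $v$ of $\G'$, define a substitution on $\A'$ that acts by $\sigma_{\gamma(v)}$ on the transitions of $v$. These are $\sigma_1,\dots,\sigma_p$. Next, for each $v$, list the maps $\tau^i$ with $T^i$ isomorphic to $v$. Add one composition $\tau^i\sigma_{\gamma_1}\cdots\sigma_{\gamma_m}$ along a path from some $T^i$ to $v$. Every choice of one map from each list defines a map on $\A'$. These are $\tau_1,\dots,\tau_q$.

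An infinite path from $T^i$ is realized by a suitable sequence $(s_k)$, which gives the ``only if'' direction. Conversely, a sequence in $\Ad$ uses the transitions of a single vertex. So an element of $\tau_{s_0}\sigma_{s_1}\cdots\sigma_{s_k}(\Ad)$ lies in $\tau^i(E_k)$ for some $i$, where $E_k$ is the set defined for $T^i$ in the proof of Proposition~\ref{prop:char}. If this holds for all $k$, then one $i$ occurs infinitely often. By compactness and bounded erasing, the element lies in $\tau^i(\bigcap E_k)=\tau^i(\CS(T^i))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take a compact neighborhood in $\widetilde\M$ of the circle of rotations of $X$, on which the sides of the polygons remain straight. Delaunay edges have bounded length there, so its generic surfaces have finitely many Delaunay states. Let $\U$ be the union of their cells. A finite piece of trajectory on $X$ becomes vertical after a rotation, and it persists on nearby generic surfaces. So every cutting sequence on $X$ lies in the set characterized by Theorem~\ref{thm:main}.

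If $X$ is a Veech surface, its orbit is closed (see \cite{SW}). Its marked orbit is then a connected component of $\widetilde\M$, and we take the neighborhood inside it. Cells are connected, so $\U$ consists of linear images of $X$. Their vertical trajectories are images of trajectories on $X$, with the same cutting sequences.
\end{proof}

\begin{thebibliography}{BDGGS}
\bibitem[Ag]{Ag} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011).
\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).
\bibitem[BDGGS]{BDGGS} M. Bell, V. Delecroix, V. Gadre, R. Guti\'errez-Romo, S. Schleimer, \emph{Coding Teichm\"uller flow using veering triangulations}, arXiv:1909.00890.
\bibitem[BM]{BM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
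\bibitem[CE]{CE} J. Chaika, A. Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. 9 (2015).
\bibitem[CW]{CW} D. Chen, A. Wright, \emph{The WYSIWYG compactification}, J. London Math. Soc. 103 (2021).
\bibitem[DPU]{DPU} D. Davis, I. Pasquinelli, C. Ulcigrai, \emph{Cutting sequences on Bouw--M\"oller surfaces: an $\mathcal S$-adic characterization}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 927--1023.
\bibitem[Do]{Do} B. Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, Geom. Funct. Anal. 33 (2023).
\bibitem[EKZ]{EKZ} A. Eskin, M. Kontsevich, A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
\bibitem[EM]{EM} A. Eskin, M. Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\R)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018).
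\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani, A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).
\bibitem[FZ]{FZ} S. Ferenczi, L. Zamboni, \emph{Languages of $k$-interval exchange transformations}, Bull. London Math. Soc. 40 (2008).
\bibitem[Fi]{Fi} S. Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016).
\bibitem[Fr]{Fr} I. Frankel, \emph{CAT$(-1)$-type properties for Teichm\"uller space}, arXiv:1808.10022.
\bibitem[Gu]{Gu} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).
\bibitem[Ha1]{Ha1} U. Hamenst\"adt, \emph{Symbolic dynamics for the Teichm\"uller flow}, arXiv:1112.6107.
\bibitem[Ha2]{Ha2} U. Hamenst\"adt, \emph{Exponential mixing of the Teichm\"uller flow on affine invariant manifolds}, arXiv:2508.14867.
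\bibitem[Jo]{Jo} C. Johnson, \emph{Cutting sequences on square-tiled surfaces}, arXiv:1605.05659.
\bibitem[MMW]{MMW} C. McMullen, R. Mukamel, A. Wright, \emph{Cubic curves and totally geodesic subvarieties of moduli space}, Ann. of Math. 185 (2017).
\bibitem[MW]{MW} M. Mirzakhani, A. Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. 209 (2017).
\bibitem[Ra]{Ra} G. Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. 34 (1979).
\bibitem[Se]{Se} C. Series, \emph{The geometry of Markoff numbers}, Math. Intelligencer 7 (1985).
\bibitem[SU]{SU} J. Smillie, C. Ulcigrai, \emph{Beyond Sturmian sequences: coding linear trajectories in the regular octagon}, Proc. London Math. Soc. 102 (2011).
\bibitem[SW]{SW} J. Smillie, B. Weiss, \emph{Characterizations of lattice surfaces}, Invent. Math. 180 (2010).
\bibitem[Wr]{Wr} A. Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015).
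\bibitem[Zy]{Zy} B. Zykoski, \emph{The $L^\infty$-isodelaunay decomposition of strata of abelian differentials}, arXiv:2206.04143.
\end{thebibliography}

\end{document}
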